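# A short proof of well-posedness for the periodic Kawahara equation in $H^{-3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Kato proved that the periodic Kawahara equation is locally well-posed in $H^s$ for every $s\ge-3/2$. We give an elementary, self-contained proof that includes the endpoint and large complex data. We write the solution as a sum of linear waves and products of two linear waves, with amplitudes that are Hölder continuous in time. The bilinear estimate then reduces to one lemma on scalar integrals and two applications of Cauchy–Schwarz. An appendix recovers Kato's two companion theorems, on sharpness and on global well-posedness for $s\ge-1$.

## 1. Introduction

Consider
$$
\partial_tu+\alpha\partial_x^5u+\beta\partial_x^3u+\gamma\partial_x(u^2)=0,\qquad u(0)=u_0,\qquad x\in\mathbb R/2\pi\mathbb Z, \tag{1}
$$
where $\alpha,\beta,\gamma\in\mathbb R$ and $\alpha\gamma\ne0$. As in [K], functions have mean zero and may be real or complex. We write $H^s$ for the mean-zero Sobolev space, with norm $\||k|^s\hat u(k)\|_{\ell^2}$. A solution means a solution of Duhamel's formula, written out in (2) below.

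### Known results

Hirayama [H] proved local well-posedness for $s\ge-1$. He also showed that the standard bilinear estimate in Bourgain's spaces $X^{s,b}$ fails for $s<-1$.

Kato [K, Theorem 1.1] reached $s\ge-3/2$ by modifying these spaces in the manner of Bejenaru and Tao [BT]. He also proved that the flow is not $C^3$ for $s<-3/2$, and that real solutions are global for $s\ge-1$. Yan, Jiang, Li and Huang [YJLH] extended his local argument to higher dispersion. I know of no other method that reaches $s=-3/2$.

We prove Kato's main theorem in the following form.

**Theorem 1.** *Let $s\ge-3/2$. For compact intervals $I$ there are Banach spaces $Z^s(I)$, continuously embedded in $C(I;H^s)$ and in $Z^{-3/2}(I)$, with the following properties. Let $r\ge1$ and put*
$$
D=\{u_0\in H^s:\|u_0\|_{H^{-3/2}}<r\},\qquad I_r=[-c_0r^{-4},c_0r^{-4}],
$$
*where $c_0>0$ depends only on $\alpha,\beta,\gamma$.*

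1. *For every $u_0\in D$, equation (1) has a solution $u\in Z^s(I_r)$. It is real if $u_0$ is real.*
2. *The map $u_0\mapsto u$ from $D$ to $Z^s(I_r)$ is analytic, and Lipschitz on $H^s$-bounded sets.*
3. *On any compact interval $I$, two solutions in $Z^{-3/2}(I)$ that agree at one time coincide. This class contains every solution in $C(I;H^\sigma)$ with $\sigma>0$.*

Thus the solution map is the unique continuous extension of the classical one. In particular, although our auxiliary space differs from Kato's, the solutions are the same. We have not optimized the dependence of the lifespan on $r$.

### What is new

The contribution is the proof. The argument in [K] rescales to a large torus and combines three different $X^{s,b}$ norms with an $\ell^2L^1$ norm. It proves a bilinear Strichartz estimate and then treats about twenty frequency and modulation cases. The linear estimates and the uniqueness argument are quoted from other papers.

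We use no Fourier transform in time, Strichartz estimate, dyadic decomposition or rescaling, and we quote no result on dispersive equations. Let $e_k(t,x)$ be the linear plane wave of frequency $k$. We look for
$$
u=\sum_k v_k(t)\,e_k+\sum_{a,b}V_{ab}(t)\,e_ae_b
$$
with amplitudes in $C^{3/4}$. Call the two sums the *free* and the *bound* waves. Then there are three products to consider.

- Two free waves produce a bound wave and a free remainder.
- A bound wave and a free wave produce a free wave.
- Bound waves lie in $H^{1/2}$, so the product of two of them is harmless.

The bilinear estimate gains a power of the length of the time interval. This gives both large-data existence and uniqueness in the whole space. Sections 2–4 contain the entire proof.

Separating a quadratic term is the normal form idea of Shatah [S]; see [BIT] and [OS] for its use with rough data. Doing so only above a threshold follows [GKO]. Hölder norms in time, with the terms of an expansion treated as separate unknowns, were used for KdV by Gubinelli [G]. The point here is to give each pair $(a,b)$ its own amplitude. The expansion then closes after one step, in a linear space, with ordinary integrals.

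## 2. Notation and three lemmas

The frequencies $a,b,c,d,j,k$ are always **nonzero** integers. For a pair $(a,b)$ we write
$$
d=a+b,\qquad n=\min(|a|,|b|,|d|),\qquad N=\max(|a|,|b|,|d|).
$$
For a triple $(a,b,c)$ we also write
$$
k=a+b+c,\qquad \xi=a+c,\qquad \eta=b+c,\qquad L=\max(N,|c|).
$$
The triple is *resonant* if $\xi\eta=0$. We put $\langle\omega\rangle=1+|\omega|$ and write $\|\cdot\|_2$ for $\ell^2$ norms. Unless stated otherwise, implicit constants depend only on $\alpha,\beta,\gamma$.

Let $p(k)=-\alpha k^5+\beta k^3$ and $e_k=e^{i(kx+p(k)t)}$. We identify $u=\sum w_k(t)e_k$ with the sequence $w$. Fix a compact interval $I$ of length $T$ and a time $t_0\in I$, and set
$$
J_\omega f(t)=\int_{t_0}^te^{i\omega\tau}f(\tau)\,d\tau .
$$
Duhamel's formula for (1) is
$$
w=w(t_0)+Q(w,w),\qquad Q(w,\tilde w)_d=-i\gamma d\sum_{a+b=d}J_\Phi(w_a\tilde w_b), \tag{2}
$$
where $\Phi=\Phi(a,b)=p(a)+p(b)-p(d)$. We require the series in (2) to converge absolutely. This notion of solution does not depend on $t_0$.

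Put $\Psi=\Phi(a,b)+\Phi(d,c)=p(a)+p(b)+p(c)-p(k)$. The two phases factor:
$$
\Phi=abd\,\Big[\tfrac52\alpha(a^2+b^2+d^2)-3\beta\Big],\qquad
\Psi=d\xi\eta\,\Big[\tfrac52\alpha(a^2+b^2+c^2+k^2)-3\beta\Big].
$$
With finitely many exceptions, the brackets are comparable in size to $N^2$ and $L^2$. Hence
$$
\langle\Phi\rangle\sim|abd|N^2\sim nN^4,\qquad\text{and}\qquad \langle\Psi\rangle\sim|d\xi\eta|L^2\quad\text{if }\xi\eta\ne0. \tag{3}
$$

### The time integral

For $f:I\to\mathbb C$ let
$$
[f]=\sup_{t\ne t'}\frac{|f(t)-f(t')|}{|t-t'|^{3/4}},\qquad \|f\|_*=\sup_I|f|+T^{3/4}[f].
$$
Then $\|fg\|_*\le\|f\|_*\|g\|_*$. Let $\theta(\omega)=1/(i\omega)$ if $T|\omega|>1$, and $\theta(\omega)=0$ otherwise. Define $R_\omega f$ by
$$
J_\omega f=\theta(\omega)e^{i\omega t}f+R_\omega f. \tag{4}
$$

**Lemma 1.** *If $T\le1$, $\omega\in\mathbb R$ and $f$ is continuous, then*

- (i) $\|J_\omega f\|_*\le2T\sup|f|$;
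- (ii) $\|R_\omega f\|_*\lesssim T^{1/4}\langle\omega\rangle^{-3/4}\|f\|_*$;
- (iii) $\|J_\omega f\|_*\lesssim T^{3/4}\langle\omega\rangle^{-1/4}\|f\|_*$.

*Proof.* Part (i) is immediate. If $T|\omega|\le1$, then $T\le2/\langle\omega\rangle$, so (i) implies (ii) and (iii).

Let $T|\omega|>1$ and $R=R_\omega f$. For $t'<t$,
$$
R(t)-R(t')=\int_{t'}^te^{i\omega\tau}\big(f(\tau)-f(t')\big)\,d\tau-\frac{e^{i\omega t}}{i\omega}\big(f(t)-f(t')\big).
$$
When $t-t'\le1/|\omega|$, this has modulus at most $2|\omega|^{-1}[f](t-t')^{3/4}$. Cutting an arbitrary interval $[t',t]\subset I$ into $\nu=\lceil T|\omega|\rceil$ equal pieces gives
$$
[R]\le2\nu^{1/4}|\omega|^{-1}[f].
$$
Since $|R(t_0)|\le|\omega|^{-1}\sup|f|$ and $\|R\|_*\le|R(t_0)|+2T^{3/4}[R]$, we obtain (ii).

Finally, $\|e^{i\omega t}\|_*\lesssim(T|\omega|)^{3/4}$, so (4) and (ii) give (iii). ∎

### Two sums

**Lemma 2.** *For nonnegative sequences $f,g$,*
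$$
\Big\|\sum_{a+b=d}n^{-3/4}f_ag_b\Big\|_{\ell^2_d}\lesssim\|f\|_2\|g\|_2 .
$$

*Proof.* Pair with a nonnegative $h\in\ell^2$ and use $n^{-3/4}\le|a|^{-3/4}+|b|^{-3/4}+|d|^{-3/4}$. Since $|a|^{-3/4}\in\ell^2$, Cauchy–Schwarz gives
$$
\sum_a|a|^{-3/4}f_a\sum_bg_bh_{a+b}\lesssim\|f\|_2\|g\|_2\|h\|_2.
$$
The other two terms are treated in the same way. ∎

The natural size of a bound wave will be
$$
\mu=\mu(a,b)=|ab|^{1/2}N^{-2}\le N^{-1}.
$$

**Lemma 3.** *Let $M=|k|^{-1/2}|c|^{3/2}\mu\,\langle\Psi\rangle^{-1/4}$. For nonnegative $G,f,h$,*
$$
\sum_{a,b,c}M\,G_{ab}f_ch_k\lesssim\|G\|_2\|f\|_2\|h\|_2 .
$$

*Proof.* If $\xi=0$, then $c=-a$, $k=b$ and $M=a^2/N^2\le1$. These terms contribute at most $\sum_{a,b} G_{ab}f_{-a}h_b\le\|G\|_2\|f\|_2\|h\|_2$. The terms with $\eta=0$ are symmetric.

For the other terms, note that $\sum_{a,b,c}G_{ab}^2h_k^2\le\|G\|_2^2\|h\|_2^2$. By Cauchy–Schwarz it suffices to prove
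$$
\sup_c\sum_{a,b:\ \xi\eta\ne0}M^2<\infty.
$$
By (3),
$$
M^2\lesssim\frac{|c|^3}{|k|\,N^2L\,|d\xi\eta|^{1/2}}.
$$

If $|c|\ge2N$, then $|k|,|\xi|,|\eta|\ge|c|/2$. Hence
$$
M^2\lesssim N^{-2}|d|^{-1/2}\le|a|^{-5/4}|d|^{-5/4},
$$
which is summable.

If $|c|<2N$, then $(|c|/N)^3\lesssim(|c|/N)^{1/4}$. Using $|c|\le2\max(|k|,|d|)$ and $|\xi|,|\eta|\le3N$, we get
$$
M^2\lesssim\frac{|c|^{1/4}}{|k||d|^{1/2}}\cdot\frac1{N^{1/4}|\xi\eta|^{1/2}}
\lesssim\big(|k|^{-5/4}+|d|^{-5/4}\big)\big(|\xi|^{-5/4}+|\eta|^{-5/4}\big).
$$
Here $\xi=a+c$, $\eta=d+c-a$ and $k=d+c$. Summing first in $a$ with $d$ fixed, and then in $d$, gives a bound independent of $c$. ∎

## 3. The space and the bilinear estimate

To treat all $s$ at once, fix a *weight*: a function $\rho\ge1$ with $\rho(a+b)\le\rho(a)\rho(b)$. The endpoint $s=-3/2$ corresponds to $\rho=1$. No constant in this section depends on $\rho$. Put
$$
\|\phi\|_\rho=\big\||k|^{-3/2}\rho(k)\phi_k\big\|_2 .
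$$

Let $X$ and $Y$ be the Banach spaces of families $v=(v_k)$ and $V=(V_{ab})$ of functions on $I$, with norms
$$
\begin{aligned}
\|v\|_X&=\|f\|_2,&\qquad f_k&=|k|^{-3/2}\rho(k)\|v_k\|_*,\\
\|V\|_Y&=\|G\|_2,&\qquad G_{ab}&=\mu^{-1}\rho(d)\|V_{ab}\|_* .
\end{aligned}
$$
The bound wave $\sum V_{ab}e_ae_b$ corresponds to the sequence
$$
(BV)_d=\sum_{a+b=d}e^{it\Phi}V_{ab}.
$$
We have $\sum_{a+b=d}\mu^2\le\sum_a\max(|a|,|d|)^{-2}\lesssim|d|^{-1}$. So Cauchy–Schwarz gives
$$
\|g\|_2\lesssim\|V\|_Y,\qquad\text{where}\quad g_d=|d|^{1/2}\rho(d)\sum_{a+b=d}\|V_{ab}\|_* . \tag{5}
$$

For $\mathbf v=(v,V)\in X\times Y$ define
$$
\|\mathbf v\|=\|v\|_X+T^{1/4}\|V\|_Y,\qquad \Pi\mathbf v=v+BV .
$$
By (5) and dominated convergence, $\Pi$ maps boundedly into the functions on $I$ that are continuous in the norm $\|\cdot\|_\rho$. Its range is therefore a Banach space under the quotient norm
$$
\|w\|_{Z}=\inf\{\|\mathbf v\|:\Pi\mathbf v=w\}.
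$$
This norm does not increase under restriction to a subinterval.

We define $Z^s(I)$ to be this range for $\rho(k)=(1+|k|)^{s+3/2}$. It has the embeddings stated in Theorem 1.

**Proposition 4.** *Let $T\le1$. There is a bilinear map $\mathbf Q:(X\times Y)^2\to X\times Y$ such that*
$$
\Pi\mathbf Q(\mathbf v,\tilde{\mathbf v})=Q(\Pi\mathbf v,\Pi\tilde{\mathbf v}),\qquad
\|\mathbf Q(\mathbf v,\tilde{\mathbf v})\|\le C_0T^{1/4}\|\mathbf v\|\|\tilde{\mathbf v}\| .
$$
*The series defining $Q(\Pi\mathbf v,\Pi\tilde{\mathbf v})$ converge absolutely.*

*Proof.* Let $f,G,g$ be the sequences attached above to $\mathbf v$, and $\tilde f,\tilde G,\tilde g$ those attached to $\tilde{\mathbf v}$. Expand $Q(v+BV,\tilde v+B\tilde V)$.

*Free times free.* By (4), $Q(v,\tilde v)=y+BW$, where
$$
y_d=-i\gamma d\sum_{a+b=d}R_\Phi(v_a\tilde v_b),\qquad W_{ab}=-i\gamma d\,\theta(\Phi)\,v_a\tilde v_b. \tag{6}
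$$
By (3), $|d\,\theta(\Phi)|\lesssim|ab|^{-1}N^{-2}=\mu|ab|^{-3/2}$. Thus $\mu^{-1}\rho(d)\|W_{ab}\|_*\lesssim f_a\tilde f_b$, and
$$
\|W\|_Y\lesssim\|v\|_X\|\tilde v\|_X.
$$
By Lemma 1(ii) and (3),
$$
|d|^{-1/2}\rho(d)\|R_\Phi(v_a\tilde v_b)\|_*\lesssim T^{1/4}\frac{|ab|^{3/2}}{(nN^4)^{3/4}}f_a\tilde f_b\le T^{1/4}n^{-3/4}f_a\tilde f_b .
$$
Lemma 2 gives $\|y\|_X\lesssim T^{1/4}\|v\|_X\|\tilde v\|_X$.

*Bound times free.* The series for $(BV)_d$ converges uniformly, so
$$
Q(BV,\tilde v)_k=-i\gamma k\sum_{a+b+c=k}J_\Psi(V_{ab}\tilde v_c).
$$
By Lemma 1(iii),
$$
|k|^{-1/2}\rho(k)\|J_\Psi(V_{ab}\tilde v_c)\|_*\lesssim T^{3/4}M\,G_{ab}\tilde f_c .
$$
Lemma 3 and duality give $\|Q(BV,\tilde v)\|_X\lesssim T^{3/4}\|V\|_Y\|\tilde v\|_X$. The term $Q(v,B\tilde V)$ is symmetric.

*Bound times bound.* By Lemma 1(i),
$$
|d|^{-1/2}\rho(d)\big\|J_\Phi\big((BV)_a(B\tilde V)_b\big)\big\|_*\le2T|abd|^{-1/2}g_a\tilde g_b\le 2Tn^{-3/4}g_a\tilde g_b .
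$$
Lemma 2 and (5) give $\|Q(BV,B\tilde V)\|_X\lesssim T\|V\|_Y\|\tilde V\|_Y$.

Now set
$$
\mathbf Q(\mathbf v,\tilde{\mathbf v})=\big(y+Q(BV,\tilde v)+Q(v,B\tilde V)+Q(BV,B\tilde V),\ W\big).
$$
The norm bound follows from $\|V\|_Y\le T^{-1/4}\|\mathbf v\|$, its analogue for $\tilde V$, and $T\le1$.

Every sum above, including the sum $BW$ in (5), was estimated term by term. So for $w=\Pi\mathbf v$ and $\tilde w=\Pi\tilde{\mathbf v}$ we have also shown
$$
\Big\|\,|d|\sum_{a+b=d}\sup_I|J_\Phi(w_a\tilde w_b)|\,\Big\|_\rho<\infty. \tag{7}
$$
This proves absolute convergence. ∎

## 4. Proof of Theorem 1

**Uniqueness.** Let $w,\tilde w\in Z^{-3/2}(I)$ be solutions that agree at $t_0$. Then $w-\tilde w=Q(w+\tilde w,w-\tilde w)$. On a subinterval $I'\ni t_0$ of length $T'\le1$, Proposition 4 gives
$$
\|w-\tilde w\|_{Z^{-3/2}(I')}\le C_0(T')^{1/4}\|w+\tilde w\|_{Z^{-3/2}(I)}\|w-\tilde w\|_{Z^{-3/2}(I')}.
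$$
So $w=\tilde w$ on $I'$ once $T'$ is below a threshold independent of $t_0$. Finitely many such steps cover $I$.

Next let $u\in C(I;H^\sigma)$ be a solution, with $\sigma>0$. Since $|d|\le2|ab|$, equation (2) and Cauchy–Schwarz give $|w_d|+|w_d'|\le C_u|d|^{1-\sigma}$. As $\sum|d|^{-1-2\sigma}<\infty$, we have $w\in X$ for $\rho=1$. This proves part 3.

**Existence.** Fix a weight $\rho$ and suppose that
$$
\|\phi\|_\rho\le\lambda,\qquad T\le1,\qquad 8C_0T^{1/4}\lambda\le1. \tag{8}
$$
By Proposition 4, the map
$$
\mathbf v\mapsto(\phi,0)+\mathbf Q(\mathbf v,\mathbf v)
$$
preserves the ball $\|\mathbf v\|\le2\lambda$ and has Lipschitz constant at most $1/2$ there. If $\mathbf v$ is its fixed point, then $w=\Pi\mathbf v$ solves (2) with $w(t_0)=\phi$.

The fixed point is a $2$-Lipschitz function of $\phi$. It is analytic on the complex ball $\|\phi\|_\rho<\lambda$, because it is the uniform limit of the Picard iterates, which are polynomials in $\phi$.

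Now let $\kappa=s+3/2\ge0$ and take $\rho(k)=(1+\varepsilon|k|)^\kappa$. For each $\varepsilon>0$ this weight gives norms equivalent to those of $H^s$ and $Z^s$. Moreover,
$$
\|u_0\|_\rho\le\|u_0\|_{H^{-3/2}}+\|u_0\|_{H^s}\sup_{0<y\le1}\big((y+\varepsilon)^\kappa-y^\kappa\big),
$$
and the supremum tends to $0$ with $\varepsilon$. On any $H^s$-bounded subset of $D$ we can therefore arrange $\|u_0\|_\rho<2r$. Then (8) holds on $I_r$, with $\lambda=2r$ and $c_0=\frac12\min(1,(16C_0)^{-4})$. By uniqueness, the solution does not depend on $\varepsilon$.

Finally, since $p$ is odd, the conjugation $w_k\mapsto\overline{w_{-k}}$ preserves both (2) and $Z^s$. By uniqueness, real data give real solutions. This proves parts 1 and 2. ∎

**Remark.** Let $P_j$ be the projection onto frequencies $|k|\le j$. By (7) and dominated convergence, $Q(P_jw,P_jw)\to Q(w,w)$ in $C(I;H^s)$ for every $w\in Z^s(I)$. Hence $\partial_x\big((P_ju)^2\big)$ converges in distributions, and our solutions satisfy (1) with this limit as the nonlinear term.

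## Appendix. The two companion theorems

Nothing here is needed for Theorem 1. We recover Theorems 1.2 and 1.3 of [K].

### A. Sharpness

**Theorem 2.** *If $s<-3/2$ and $t\ne0$, the map $u_0\mapsto u(t)$ has no $C^3$ extension to a neighbourhood of $0$ in $H^s$.*

*Proof.* This is Kato's example, which follows Bourgain [B]. Take $u_0=2\varepsilon\cos jx$ with $j$ large. For small $\varepsilon$, finitely many applications of Theorem 1 show that $u(t)$ exists and is analytic in $\varepsilon$.

Put $\omega=\Phi(j,j)=-\Phi(2j,-j)$, so that $|\omega|\sim j^5$. By (2), the coefficient of $\varepsilon^2$ in $w_{2j}$ is $-2\gamma j(e^{it\omega}-1)/\omega$. The coefficient of $\varepsilon^3$ in $w_j$ is therefore
$$
\frac{4i\gamma^2j^2}{\omega}\int_0^t(1-e^{-i\tau\omega})\,d\tau ,
$$
which has size $|t|j^{-3}$ as $j\to\infty$. A bounded third derivative at $0$ would give $j^{s-3}\le Cj^{3s}$. This forces $s\ge-3/2$. ∎

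### B. Global solutions

**Theorem 3.** *For real data and $s\ge-1$, equation (1) is globally well-posed in $H^s$.*

We use the I-method [CKSTT]. The proof in [K] needs two corrections to the energy and a multiplier bound of Chen and Guo [CG]. Here one correction suffices.

*Proof.* Fix $A,t_*\ge1$. It suffices to bound $\|u(t)\|_{H^{-1}}$ for $0\le t\le t_*$, uniformly over smooth real solutions with $\|u_0\|_{H^{-1}}\le A$. Indeed, Theorem 1 can then be iterated with a fixed time step, and rough data follow by approximation. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$.

Constants may now depend on $A$, but not on $t_*$ or on the large parameter $K$.

**Step 1: the corrected energy.** Let
$$
m(j)=\min(1,K/|j|),\qquad E=\sum_j m(j)^2w_jw_{-j}.
$$
Then $\|u\|_{H^{-1}}^2\le E\le K^2\|u\|_{H^{-1}}^2$. Put $\psi(j)=jm(j)^2$. Symmetrizing in $a,b,-d$ gives
$$
E'=\frac{2i\gamma}3\sum_{a,b}\big(\psi(a)+\psi(b)-\psi(d)\big)e^{it\Phi}w_aw_bw_{-d}.
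$$
The bracket vanishes for $N\le K$. As a function on $\mathbb R$, $\psi$ is odd and Lipschitz, with $|\psi'|=m^2$ almost everywhere. So the modulus of the bracket is
$$
|\psi(n)+\psi(N-n)-\psi(N)|\le2n\,m(n)^2.
$$

For $N>K$ set $\sigma=\frac{2\gamma}{3\Phi}\big(\psi(a)+\psi(b)-\psi(d)\big)$, and let
$$
\Lambda=\sum_{a,b:\,N>K}\sigma e^{it\Phi}w_aw_bw_{-d}.
$$
By (3),
$$
|\sigma|\lesssim m(n)^2N^{-4}\le K^{-2}N^{-2}m(a)m(b)m(d).
$$
Lemma 2 gives $|\Lambda|\lesssim K^{-3}E^{3/2}$. Differentiating $\Lambda$, we find
$$
(E-\Lambda)'=-3i\gamma\sum_{a,b,c:\,N>K}d\,\sigma\, e^{it\Psi}w_aw_bw_cw_{-k}=\sum_{a,b,c:\,N>K}q\,e^{it\Psi}F. \tag{9}
$$
Here $F$ is the product of $m(j)w_j$ over $j=a,b,c,-k$. Since $|d|m(d)\le K$ and $m(c)m(k)\gtrsim K^2/L^2$, the coefficients satisfy
$$
|q|\lesssim K^{-3}L^2N^{-2}.
$$

**Step 2: regularity in time.** Suppose $E(t_0)\le4A^2K^2$. The function $|j|^{3/2}m(j)$ is at least $1$, increases with $|j|$, and grows by a factor less than $3$ when $j$ doubles. Hence $\rho(j)=3|j|^{3/2}m(j)$ is a weight.

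Apply (8) with $\lambda=6AK$ on $I=[t_0,t_0+T]$, where $T=(48C_0AK)^{-4}$. We get $w=v+z$ with $z=BV$, and the sequence $U_j=m(j)\|v_j\|_*$ satisfies $\|U\|_2\lesssim K$.

By (6), the fixed point has $V_{ab}=-i\gamma d\,\theta(\Phi)v_av_b$. Since $|d|m(d)\le2|a|m(a)\,|b|m(b)$, this gives
$$
m(d)\|V_{ab}\|_*\lesssim|d|^{-1}N^{-2}U_aU_b.
$$
Moreover $V_{ab}=0$ unless $|\Phi|>1/T$, which forces $N^2\gtrsim K$.

Write $\Delta_hf=f(\cdot+h)-f$ for $0<h<T$. When $|\Phi|>1/T$,
$$
|\Delta_h(e^{it\Phi}V_{ab})|\lesssim(h|\Phi|)^{1/2}\|V_{ab}\|_*\lesssim (h|d|)^{1/2}N^2\|V_{ab}\|_*.
$$
Summing, and using $\sum_{a+b=j}U_aU_b\lesssim K^2$, we obtain
$$
m(j)|z_j|\lesssim\min\big(K|j|^{-1},K^2|j|^{-3}\big),\qquad m(j)|\Delta_hz_j|\lesssim K^2|j|^{-1/2}h^{1/2}. \tag{10}
$$
Put $S_j=U_j+K/|j|$. Then $m(j)|w_j|\lesssim S_j$ and $\|S\|_2\lesssim K$. In particular, $E\lesssim K^2$ and $|\Lambda|\lesssim1$ on $I$.

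**Step 3: one oscillatory integral.** Fix a nonresonant triple with $N>K$. Put $h=\pi/|\Psi|$ and $\delta=(K^3Nh)^{1/2}$, so that $(h/T)^{1/2}\lesssim\delta$. We claim that
$$
\Big|\int_Ie^{it\Psi}F\,dt\Big|\lesssim T\delta\,S_aS_bS_cS_{-k}. \tag{11}
$$
This is trivial if $h\ge T$, so let $h<T$. For $j=a,b,c,-k$ we have
$$
m(j)|\Delta_hz_j|\lesssim K^2|j|^{-1}(Nh)^{1/2}\le\delta S_j.
$$
If $|j|\le N$, this follows from the second bound in (10). If $|j|>N$, then $L\le2|j|$, so $1/h\lesssim Nj^4$, and it follows from the first bound.

Also $m(j)|\Delta_hv_j|\le(h/T)^{3/4}U_j\lesssim\delta S_j$. Hence $|\Delta_hF|\lesssim\delta S_aS_bS_cS_{-k}$. Since $e^{ih\Psi}=-1$, shifting the variable by $h$ gives
$$
\Big|\int_Ie^{it\Psi}F\,dt\Big|\le h\sup|F|+\tfrac T2\sup|\Delta_hF|,
$$
and (11) follows.

**Step 4: summation.** For nonresonant triples with $N>K$, (3) gives
$$
|q|^2\delta^2\lesssim\frac{K^{-3}L^2}{N^3|d\xi\eta|}\lesssim K^{-17/4}\big(|abd|^{-3/4}+|d\xi\eta|^{-3/4}\big).
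$$
For the last inequality, use $|\xi\eta|\gtrsim L^2$ when $|c|\ge2N$. When $|c|<2N$, use $L\le2N$ and $|d\xi\eta|\gtrsim N$. The latter holds because $2a=d+\xi-\eta$ and $2b=d-\xi+\eta$.

Now $|j|^{-3/4}\in\ell^{3/2}$ and $d=a+b=\xi+\eta-2c$. So Young's convolution inequality gives $\sup_c\sum_{a,b}|q|^2\delta^2\lesssim K^{-17/4}$. By (11) and Cauchy–Schwarz, as in Lemma 3, the nonresonant terms contribute $O(TK^{-17/8}K^4)$ to the integral of (9) over $I$.

The resonant terms have $L=N$. They contribute at most a constant times
$$
TK^{-3}\sum_{a,b}S_aS_{-a}S_bS_{-b}\lesssim TK.
$$

Thus $E-\Lambda$ changes by $O(TK^{15/8})$ across $I$. If $K$ is large in terms of $A$ and $t_*$, induction on $\ell$ gives
$$
E(\ell T)\le A^2K^2+C+C(t_*+1)K^{15/8}\le4A^2K^2\qquad\text{whenever }\ell T\le t_*+1.
$$
Step 2 now bounds $E$ on all of $[0,t_*]$. ∎

## References

[B] J. Bourgain, *Periodic Korteweg de Vries equation with measures as initial data*, Selecta Math. 3 (1997), 115–159.

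[BIT] A. Babin, A. Ilyin and E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011), 591–648.

[BT] I. Bejenaru and T. Tao, *Sharp well-posedness and ill-posedness results for a quadratic non-linear Schrödinger equation*, J. Funct. Anal. 233 (2006), 228–259.

[CG] W. Chen and Z. Guo, *Global well-posedness and I-method for the fifth-order Korteweg–de Vries equation*, J. Anal. Math. 114 (2011), 121–156.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003), 705–749.

[G] M. Gubinelli, *Rough solutions for the periodic Korteweg–de Vries equation*, Commun. Pure Appl. Anal. 11 (2012), 709–733.

[GKO] Z. Guo, S. Kwon and T. Oh, *Poincaré–Dulac normal form reduction for unconditional well-posedness of the periodic cubic NLS*, Comm. Math. Phys. 322 (2013), 19–48.

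[H] H. Hirayama, *Local well-posedness for the periodic higher order KdV type equations*, NoDEA 19 (2012), 677–693.

[K] T. Kato, *Low regularity well-posedness for the periodic Kawahara equation*, Differential Integral Equations 25 (2012), 1011–1036; arXiv:1203.2275.

[OS] S. Oh and A. Stefanov, *Local well-posedness for quadratic Schrödinger equations in $\mathbf R^{1+1}$: a normal form approach*, arXiv:1105.1713.

[S] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985), 685–696.

[YJLH] W. Yan, M. Jiang, Y. Li and J. Huang, *Sharp well-posedness and ill-posedness of the Cauchy problem for the higher-order KdV equations on the circle*, arXiv:1511.02430.
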